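\documentclass{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Result}

\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\PP}{\cl{PP}}
\newcommand{\PPP}{\cl{P^{PP}}}
\newcommand{\BPPP}{\cl{BP\cdot PP}}
\newcommand{\QCPH}{\cl{QCPH}}
\newcommand{\QCMAH}{\cl{QCMAH}}
\newcommand{\QMAH}{\cl{QMAH}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Toda's theorem for the QCMA hierarchy,\\ and collapses that hold only for languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

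\begin{document}
\maketitle

\begin{abstract}
Hierarchies built from quantum verifiers consist of promise problems, and off-promise inputs obstruct the modular counting behind Toda's theorem. Miloschewsky, Podder and Rudolph recently proved $\QCPH\subseteq\BPPP$ and asked whether $\QCPH\subseteq\PPP$. We answer yes, and prove the stronger statement
\[
\PP^{\QCMAH}\subseteq\PPP\cap\BPPP ,
\]
where $\QCMAH\supseteq\QCPH$ is the oracle hierarchy of $\cl{QCMA}$ under robust queries. The main tool is a deterministic way to isolate witnesses with a \PP{} oracle. Our algorithm is adaptive, whereas Toda's makes one $\cl{\#P}$ query. We show that adaptivity is necessary relative to a unitary oracle, already at the second level of \QCPH.

We also strengthen the same authors' separation of languages from promise problems. There is a classical oracle relative to which $\cl{P}=\cl{NP}=\cl{BQP}=\cl{QMA}=\cl{AWPP}$ for languages, and yet $\cl{PromiseBQP}\not\subseteq\cl{PromiseP}_{/\poly}$.
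\end{abstract}

\section{Introduction}

Toda's theorem places the polynomial hierarchy in \PPP~\cite{Tod91}. The proof first replaces each quantifier by a count, using the random isolation of Valiant and Vazirani~\cite{VV86}. It then sums over all random seeds, working modulo a large power of two so that unlucky seeds contribute little.

The Quantum-Classical Polynomial Hierarchy \QCPH{} keeps the classical witnesses and makes the verifier quantum. Gharibian et al.\ introduced it and bounded it by $\cl{P^{PP^{PP}}}$~\cite{GSS+22}. Its verifier solves only a promise problem, so many witnesses may be accepted with intermediate probability. Miloschewsky, Podder and Rudolph~\cite{MPR26} carried the first half of Toda's proof over to this setting and obtained $\QCPH\subseteq\BPPP$. Their counts are real numbers rather than integers, and an unlucky seed can make them exponentially large, so the second half does not apply. They asked whether $\QCPH\subseteq\PPP$ holds nonetheless. Karaiskos et al.~\cite{KRR+26} have since proved this bound for a two-level class with a quantum first witness, and they record the question for \QCPH{} as open.

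\subsection{Our results}

We settle the question for a larger class. Let $\QCMAH=\cl{QCMA}\cup\cl{QCMA^{QCMA}}\cup\cdots$, as studied in~\cite{AB24}, and let \QMAH{} be its analogue with quantum witnesses~\cite{AIK22}. Queries to promise problems are \emph{robust}: the machine must be correct however off-promise queries are answered.

\begin{result}[Theorem~\ref{thm:toda}]\label{res:toda}
$\PP^{\QCMAH}\subseteq\PPP\cap\BPPP$. In particular, $\QCPH\subseteq\PPP$.
\end{result}

This extends both $\cl{PP^{PH}}\subseteq\PPP$~\cite{Tod91} and $\cl{PP^{PH}}\subseteq\BPPP$~\cite{TO92}. Instead of summing over seeds, we find a good one. The proof has three parts. First, if only polynomially many witnesses come close to the maximum acceptance probability, then an explicit polynomial approximates that maximum and stays in $[0,1]$, even off the promise. Second, we force this situation by adding small offsets to hashed sets of witnesses. We choose these sets from the sparsest to the densest. The polynomial built from the earlier sets suppresses the inputs with too many witnesses, and this lets a \PP{} oracle find the next set. Third, we handle robust queries, where the witness may depend on the off-promise answers, by adding a short seed to the witness.

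From~\cite{MPR26} we take two ideas: averaging over a randomly sampled completion, and giving each query its own random threshold. Random thresholds also appear in~\cite{ABBS22}, and exponentially distributed offsets are a familiar way to separate a maximum from its competitors~\cite{MPX13}.

Toda's algorithm makes a single $\cl{\#P}$ query, and ours makes many adaptive ones. We next show that this difference is inherent to proofs which treat quantum gates as black boxes. A \emph{counting query} returns the acceptance probability of a given quantum oracle circuit.

\begin{result}[Theorem~\ref{thm:adaptive}]\label{res:adaptive}
Relative to every unitary oracle, polynomially many adaptive counting queries solve all of \QCMAH. Relative to some unitary oracle, polynomially many nonadaptive ones do not solve the second level of \QCPH, even if they are answered exactly.
\end{result}

Finally, we return to the first result of~\cite{MPR26}, an oracle with $\cl{P}=\cl{BQP}=\cl{AWPP}$ but $\cl{PromiseBQP}\not\subseteq\cl{PromiseP}_{/\poly}$. That oracle is generic, so it separates $\cl{P}$ from $\cl{NP}$. Its authors ask for which other classes such a result holds.

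\begin{result}[Theorem~\ref{thm:oracle}]\label{res:oracle}
There is a classical oracle $O$ such that every language in $\QMAH^O\cup\cl{AWPP}^O$ lies in $\cl{P}^O$, but $\cl{PromiseBQP}^O\not\subseteq\cl{PromiseP}^O_{/\poly}$.
\end{result}

In this world even $\cl{P}=\cl{NP}=\cl{QMA}$ does not remove quantum advantage on promise problems. One cannot add \PP{} to the collapse, since every \cl{PromiseBQP} problem has a completion in \PP. We encode answers into the oracle, as Aaronson, Ingram and Kretschmer did to obtain $\cl{P}=\cl{NP}\ne\cl{BQP}$~\cite{AIK22}, but only for machines that keep their promise on every continuation of the oracle. Such machines compute \emph{total} functions, and we show that these functions are fooled by the Forrelation distribution of Raz and Tal~\cite{RT19}. Wang~\cite{Wan26} recently collapsed $\cl{PromiseQMA}$ to $\cl{PromiseP}$ while keeping \PP{} hard, but there the promise classes collapse together with the languages.

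\subsection{Discussion}

Result~\ref{res:toda} falls short of a fully quantum Toda theorem in two ways. First, it allows a quantum witness only at the top of the hierarchy (Corollary~\ref{cor:qma}). We hash individual witnesses, and we do not know whether $\QMAH\subseteq\PPP$. Second, Result~\ref{res:adaptive} is only a black-box obstruction. Whether one $\cl{\#P}$ query suffices for \QCPH{} without oracles remains open, and a negative answer would separate $\cl{P^{\#P[1]}}$ from $\cl{P^{\#P}}$.

\section{Preliminaries}

A \emph{completion} of a promise problem $\Pi=(\Pi_\yes,\Pi_\no)$ is a language that contains $\Pi_\yes$ and avoids $\Pi_\no$. We say that $\Pi$ lies in a class of languages if some completion does. We write $\Gamma\in\mathcal C^\Pi$ if one machine of type $\mathcal C$ solves $\Gamma$ with every completion of $\Pi$ as its oracle. An accepted witness may depend on the completion. Quantum circuits use Hadamard and Toffoli gates.

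\subsection{Complexity classes}

A promise problem is in \cl{QCMA} if a polynomial-time quantum verifier accepts some classical witness with probability at least $2/3$ on yes-inputs, and accepts every witness with probability at most $1/3$ on no-inputs. Set $\QCMAH_0=\cl{PromiseP}$, $\QCMAH_{i+1}=\cl{QCMA}^{\QCMAH_i}$ and $\QCMAH=\bigcup_i\QCMAH_i$. Quantum witnesses give \cl{QMA} and \QMAH.

The class $\cl{QC\Sigma}_i$ is defined like \cl{QCMA}, but with $i$ alternately quantified classical witnesses, and $\QCPH=\bigcup_i\cl{QC\Sigma}_i$. Fixing the first witness of a $\cl{QC\Sigma}_{i+1}$ problem leaves an instance of the complement of a $\cl{QC\Sigma}_i$ problem. A verifier that queries this instance is correct for every completion. Hence $\QCPH\subseteq\QCMAH$.

A \cl{GapP} function is the number of accepting paths minus the number of rejecting paths of a nondeterministic polynomial-time machine, and \PP{} decides its sign. A language is in \cl{AWPP} if some \cl{GapP} function divided by $2^{\poly(n)}$ lies in $[2/3,1]$ on members and in $[0,1/3]$ on non-members. The class \BPPP{} consists of the promise problems with a bounded-error randomized many-one reduction to \PP.

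\subsection{Representations}

\begin{definition}
A \emph{representation} of $g:\bits^n\to\mathbb Q$ consists of a Boolean circuit $C$ with outputs in $\{-1,0,1\}$ and an integer $D\ge1$ such that $g(x)=D^{-1}\sum_u C(x,u)$. We call $g$ \emph{represented} when an algorithm holds a representation of it.
\end{definition}

Other finite domains are encoded as strings of a fixed length. A polynomial-time algorithm with a \PP{} oracle can evaluate a represented function exactly, and one query gives its sign.

Let $Z$ be a finite set of strings. For a transcript $\sigma=((z_1,b_1),\dots,(z_d,b_d))\in(Z\times\bits)^d$, let $y^\sigma$ be the multilinear polynomial in $y\in\mathbb R^Z$ that indicates, on Boolean $y$, that $y(z_i)=b_i$ for all $i$. A \emph{query polynomial} of degree $d$ is an expression $P_x(y)=\sum_\sigma c(x,\sigma)y^\sigma$ with $c$ represented. For $y\in[0,1]^Z$, write $O\sim y$ when the bits $O(z)$ are independent with means $y(z)$. By multilinearity,
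\begin{equation}\label{eq:multi}
P_x(y)=\E_{O\sim y}P_x(O).
\end{equation}

\begin{lemma}\label{lem:closure}
The following can be done in polynomial time, without an oracle.
\begin{enumerate}
\item Represent the product, or a rational linear combination, of a list of represented functions; the composition of a represented function with a given circuit; and the sum $\sum_w g(x,w)$ for represented $g$.
\item Represent $x\mapsto P_x(y_x)$, given a query polynomial $P$ and a representation of $(x,z)\mapsto y_x(z)$.
\item Express the acceptance probability of a quantum oracle circuit, or the gap of a nondeterministic oracle machine, as a query polynomial in the oracle bits.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 lists the closure properties of \cl{GapP}~\cite{FFK94}. For item 2, $y^\sigma$ is zero if $\sigma$ contradicts itself, and otherwise it is a product of factors $y(z)$ or $1-y(z)$ over the distinct $z$ in $\sigma$. For item 3, write each quantum query as $\sum_{z,b}[O(z)=b]\,|z\rangle\langle z|\otimes X^b$ and expand into paths~\cite{BBC+01,FR99}. For a nondeterministic machine, guess the transcript.
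\end{proof}

We prove both containments of Result~\ref{res:toda} at once, using the following notion.

\begin{definition}
A task is \emph{feasible} if it is solved both by a deterministic polynomial-time algorithm with a \PP{} oracle, and by an oracle-free randomized polynomial-time algorithm that, given $1^r$ as an extra input, fails with probability at most $1/r$.
\end{definition}

A composition of constantly many feasible tasks is feasible.

\subsection{Analytic tools}

A \emph{soft threshold} for $[\alpha,\beta]\subseteq[0,1]$ with error $\epsilon$ is the polynomial $\tau(t)=\Pr[\mathrm{Bin}(N,t)\ge N(\alpha+\beta)/2]$, for a suitable $N=O((\beta-\alpha)^{-2}\log(1/\epsilon))$. It maps $[0,1]$ into $[0,1]$. By Hoeffding's inequality it is at most $\epsilon$ on $[0,\alpha]$ and at least $1-\epsilon$ on $[\beta,1]$. We also use the standard efficient families of $k$-wise independent hash functions~\cite{Vad12}.

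\begin{lemma}\label{lem:markov}
Let $P$ be multilinear of degree at most $d$, with values in $[0,1]$ on $\bits^Z$. Then $|P(y)-P(O)|\le d^2\|y-O\|_\infty$ for all $O\in\bits^Z$ and $y\in[0,1]^Z$. Moreover, the sum of the linear coefficients of $P$ is at most $d^2$ in absolute value.
\end{lemma}
\begin{proof}
By Markov's inequality for polynomials, a degree-$d$ polynomial mapping $[0,1]$ into $[0,1]$ has derivative at most $d^2$ in absolute value there. Apply this on the segment from $O$ to $O+(y-O)/\|y-O\|_\infty$, which lies in $[0,1]^Z$, and on the main diagonal.
\end{proof}

The next bound is a variant of one in~\cite{BR94}.

\begin{lemma}\label{lem:moment}
Let $k$ be even, and let $X$ be a sum of $k$-wise independent $[0,1]$-valued variables. If $\mu\ge\max\{\E X,k\}$, then $\E(X-\E X)^k\le2(k\mu)^{k/2}$.
\end{lemma}
\begin{proof}
This moment is the same under full independence. In that case $e^t\le1+t+t^2$ for $|t|\le1$ gives $\E e^{\pm\lambda(X-\E X)}\le e^{\lambda^2\mu}$ for $0<\lambda\le1$. Take $\lambda=\sqrt{k/\mu}$ and use $t^k\le(k/(e\lambda))^k(e^{\lambda t}+e^{-\lambda t})$.
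\end{proof}

\section{Toda's theorem for the QCMA hierarchy}\label{sec:toda}

We show that represented functions with values in $[0,1]$ are closed under approximate maximization, and then apply this to each level of the hierarchy. In this section $\rho$ is a positive integer and $\delta=1/\rho$. The parameters $\rho,T,K,r$ are given in unary.

\subsection{Isolated maxima}

\begin{definition}
Let $p:\bits^n\times\bits^b\to[0,1]$ and $v(x)=\max_wp(x,w)$. We call $p$ \emph{$T$-isolated} if, for every $x$, at most $T$ strings $w$ satisfy $p(x,w)>\max\{v(x)-2\delta,0\}$.
\end{definition}

\begin{lemma}\label{lem:isolated}
Given a represented $T$-isolated $p$, an index $0\le i<\rho$ and $K\ge1$, one can represent in polynomial time a function $M_i:\bits^n\to[0,1]$ such that
\[
v(x)\le i\delta\implies M_i(x)\ge1-2^{-K},\qquad
v(x)\ge(i+1)\delta\implies M_i(x)\le2^{-K}.
\]
\end{lemma}
\begin{proof}
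Introduce bits $B(\ell,w)$ for $i\le\ell<\rho$ and $w\in\bits^b$. Put $c_\ell=\sum_wB(\ell,w)$ and
\[
R(B)=\prod_{\ell=i}^{\rho-1}\prod_{t=1}^{T}\Bigl(1-\frac{c_\ell}{t}\Bigr).
\]
Each factor equals $\sum_w\sum_{a\in\bits}(2^{-b}-a/t)[B(\ell,w)=a]$, so $R$ is given by a query polynomial. Also $|R(B)|\le2^{bT\rho}$ for all Boolean $B$.

Fix $x$. Call $B$ a \emph{rounding} if $B(\ell,w)=1$ whenever $p(x,w)\ge(\ell+1)\delta$, and $B(\ell,w)=0$ whenever $p(x,w)\le\ell\delta$. Let $B$ be a rounding. If all $c_\ell$ vanish, then $R(B)=1$. Otherwise, let $\ell$ be largest with $c_\ell>0$. Then $v(x)<(\ell+2)\delta$, because either $c_{\ell+1}=0$ or $\ell=\rho-1$. Every $w$ counted by $c_\ell$ has $p(x,w)>\ell\delta\ge\max\{v(x)-2\delta,0\}$. Hence $1\le c_\ell\le T$ and $R(B)=0$.

So $R\in\bits$ on every rounding. It is $1$ if $v(x)\le i\delta$, and it is $0$ if $v(x)\ge(i+1)\delta$.

Let $\tau_\ell$ be a soft threshold for $[\ell\delta,(\ell+1)\delta]$ with error $\epsilon$, and set $y_x(\ell,w)=\tau_\ell(p(x,w))$. Then $B\sim y_x$ is a rounding except with probability $\rho2^b\epsilon$. Let $\eta=2^{-K-1}$, and choose $\epsilon$ with $\rho2^b\epsilon\,(2^{bT\rho}+1)\le\eta$, which needs only $\log(1/\epsilon)$ polynomial. Then $\E R(B)$ is within $\eta$ of its expectation conditioned on $B$ being a rounding. The function $M_i(x)=(\E_{B\sim y_x}R(B)+\eta)/(1+2\eta)$ therefore has the stated values. It can be represented by~\eqref{eq:multi} and Lemma~\ref{lem:closure}.
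\end{proof}

\subsection{Deterministic isolation}

\begin{lemma}\label{lem:isolation}
Let $W=\bits^m$ with $m\ge1$, let $p:\bits^n\times W\to[\frac14,\frac12]$ be represented, and let $\rho\ge24(m+1)$ be a multiple of $4$. It is feasible to find circuits for sets $S_0,\dots,S_m\subseteq W$, with $S_0=W$, such that
\[
p_0(x,(\ell,w))=[w\in S_\ell]\cdot\bigl(p(x,w)+6\ell\delta\bigr)
\]
is $T$-isolated for a polynomially bounded $T$.
\end{lemma}
\begin{proof}
Let $k$ be the least even integer with $2^k\ge2^{n+1}\rho r$, where $1/r$ is the allowed failure probability, and let $L=128k$. We choose $S_m,S_{m-1},\dots,S_0$ in this order. Let $p_j$ agree with $p_0$ when $\ell\ge j$ and be zero otherwise, and let $v_j(x)$ be its maximum. Write $A_i(x)=\{w:p(x,w)>i\delta\}$. Note that $A_0=A_1=W$, and that $A_i=\emptyset$ for $i\ge\rho/2$. We maintain two invariants.
\begin{itemize}
\item[$(\mathrm I_j)$] $p_j$ is $3L(m+1-j)$-isolated.
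\item[$(\mathrm H_j)$] For all $x$ and all $i\ge-1$, if $|A_{i+1}(x)|\ge2^jL$ then $v_j(x)>(i+6j)\delta$.
\end{itemize}
Both are trivial for $j=m+1$, and $(\mathrm I_0)$ proves the lemma. Assume that they hold for $j+1$, and write $u=v_{j+1}$.

For $0\le i<\rho/2$, let $\tau_i$ be a soft threshold for $[i\delta,(i+1)\delta]$ with error $2^{-m}$. For $S\subseteq W$ define
\[
a_i(x,S)=\sum_{w\in S}\tau_i(p(x,w)),\qquad \Delta_i(x,S)=a_i(x,S)-2^{-j}a_i(x,W).
\]
Then
\begin{equation}\label{eq:soft}
|S\cap A_{i+1}(x)|-1\le a_i(x,S)\le|S\cap A_i(x)|+1 .
\end{equation}
Applying $(\mathrm H_{j+1})$ with index $i-1$, and then~\eqref{eq:soft}, gives
\begin{equation}\label{eq:few}
u(x)\le(i+6j+5)\delta\implies a_i(x,W)\le2^{j+1}L .
\end{equation}
Call a pair $(x,i)$ with $0\le i<\rho/2$ \emph{active} if $u(x)\le(i+6j+4)\delta$. Call $S$ \emph{balanced} if $|\Delta_i(x,S)|\le L/2$ for all active pairs.

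\emph{A balanced $S_j$ satisfies $(\mathrm H_j)$.} The case $i=-1$ follows from the case $i=0$, since $A_0=A_1$. So let $i\ge0$ and $|A_{i+1}(x)|\ge2^jL$, which forces $i<\rho/2$. If $u(x)>(i+6j)\delta$ we are done, as $v_j\ge u$. Otherwise $(x,i)$ is active, and $a_i(x,S_j)\ge2^{-j}(2^jL-1)-L/2>1$. By~\eqref{eq:soft}, $S_j$ meets $A_i(x)$, so $v_j(x)>(i+6j)\delta$.

\emph{A balanced $S_j$ satisfies $(\mathrm I_j)$.} Fix $x$. Since $v_j\ge u$, at most $3L(m-j)$ pairs $(\ell,w)$ with $\ell>j$ have value above $\max\{v_j(x)-2\delta,0\}$. For $\ell=j$ we may assume $S_j\ne\emptyset$, so that $v_j(x)\ge\frac14+6j\delta$. Then $i=\lfloor\rho v_j(x)\rfloor-6j-3$ is nonnegative. Every $w\in S_j$ with $p(x,w)+6j\delta>v_j(x)-2\delta$ lies in $A_{i+1}(x)$. If $i\ge\rho/2$ there is no such $w$. Otherwise $(x,i)$ is active, because $u(x)\le v_j(x)<(i+6j+4)\delta$. By~\eqref{eq:soft} and~\eqref{eq:few},
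\[
|S_j\cap A_{i+1}(x)|\le a_i(x,S_j)+1\le2L+L/2+1\le3L .
\]

\emph{Finding a balanced set.} For $j=0$, the set $W$ is balanced. For $j\ge1$, take a $k$-wise independent family $h_s:W\to\bits^j$ and let $S(s)=h_s^{-1}(0^j)$. By $(\mathrm I_{j+1})$ we may apply Lemma~\ref{lem:isolated} to $p_{j+1}$ with $K=mk$. Using the resulting functions, define
\[
\Phi(s)=\sum_{x\in\bits^n}\ \sum_{0\le i<\rho/2}M_{i+6j+4}(x)\,\Delta_i(x,S(s))^k .
\]
The indices $i+6j+4$ are below $\rho$, and every term is nonnegative. If $u(x)\le(i+6j+5)\delta$, then~\eqref{eq:few} and Lemma~\ref{lem:moment} with $\mu=2L$ bound the expectation of the term by $2(16k)^k$. Otherwise the term is at most $2^{-mk}2^{mk}=1$. Hence
\[
\E_s\Phi(s)\le\Phi_0:=2^n\rho\,(16k)^k .
\]
On active pairs $M_{i+6j+4}(x)\ge\frac12$. So if $S(s)$ is not balanced, then $\Phi(s)>\frac12(64k)^k\ge2^k\Phi_0$.

A uniformly random seed therefore fails with probability at most $2^{-k}$, and the $m$ stages together fail with probability at most $1/r$. With a \PP{} oracle we use conditional expectations instead. By Lemma~\ref{lem:closure} we can represent, and hence evaluate, the average of $\Phi$ over the seeds with a given prefix. Fixing one bit at a time yields a seed with $\Phi(s)\le\Phi_0$.

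Finally, $p_{j+1}$ is represented directly from $p$ and the seeds chosen so far. Sizes therefore do not compound across stages, and the running time is polynomial.
\end{proof}

\begin{theorem}[Approximate maximization]\label{thm:max}
Given a represented $p:\bits^n\times\bits^m\to[0,1]$ and $r\ge1$, it is feasible to represent a function $q:\bits^n\to[0,1]$ with $|q(x)-\max_wp(x,w)|\le1/r$ for all $x$.
\end{theorem}
\begin{proof}
Let $\rho=24(m+1)r$ and $v(x)=\max_wp(x,w)$. Apply Lemma~\ref{lem:isolation} to $(1+p)/4$. Since $S_0=W$, the maximum $v_0$ of $p_0$ satisfies $v\le4v_0-1\le v+24m\delta$. Apply Lemma~\ref{lem:isolated} to $p_0$ with $2^{-K}\le\delta$, and set
\[
q(x)=4\delta\sum_{\rho/4\le i<\rho/2}\bigl(1-M_i(x)\bigr)\in[0,1].
\]
For all but at most one $i$, the summand is within $\delta$ of the indicator of $v_0(x)\ge(i+1)\delta$. So $q$ is within $5\delta$ of $\min\{4v_0-1,1\}$, and hence within $(24m+5)\delta\le1/r$ of $v$.
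\end{proof}

\subsection{Robust queries}

\begin{definition}
A promise problem $\Pi$ is \emph{representable} if it is feasible, given $1^n$, to represent a function $f$ from the strings of length at most $n$ to $[0,1]$, with $f\ge2/3$ on $\Pi_\yes$ and $f\le1/3$ on $\Pi_\no$.
\end{definition}

It matters that $f$ is bounded off the promise too. Without this condition one obtains at least \cl{PromiseAWPP}, which is already \PP-hard under Turing reductions~\cite{MPR26}.

\begin{lemma}\label{lem:robust}
If $\Pi$ is representable, then so is every $\Gamma\in\cl{QCMA}^\Pi$.
\end{lemma}
\begin{proof}
On inputs of length at most $n$, suppose that the verifier takes $m$-bit witnesses and queries the set $Z$ of strings up to some polynomial length. Its acceptance probability is a query polynomial $P_{x,w}$ of degree $d\ge1$, with values in $[0,1]$ on $[0,1]^Z$. Represent a function $f$ for $\Pi$ on $Z$.

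Let $\rho\in[100d^2,200d^2)$ be a power of two. Divide $[\frac13,\frac23]$ into $\rho$ equal intervals, and let $\tau_j$ be a soft threshold for the $j$th interval with error $\delta=1/\rho$. For $h:Z\to\{1,\dots,\rho\}$ put
\[
y_h(z)=\tau_{h(z)}(f(z)),\qquad R_{x,w}(h)=P_{x,w}(y_h)\in[0,1].
\]

\emph{No-inputs.} On the promise of $\Pi$, each $y_h(z)$ is within $\delta$ of the correct answer. Rounding the other coordinates independently writes $R_{x,w}(h)$ as an average of values of $P_{x,w}$ at points within $\delta$ of a completion. By Lemma~\ref{lem:markov}, $R_{x,w}(h)\le\frac13+d^2\delta<0.35$ for all $w$ and $h$.

\emph{Yes-inputs.} For each $z$, choose an index $j_z$ such that $f(z)$ lies in the interior of no interval other than the $j_z$th. Sample a uniform $h$ in two steps. First choose each $h'(z)$ uniformly among the indices other than $j_z$. Then, independently for each $z$, set $h(z)=j_z$ with probability $\delta$ and $h(z)=h'(z)$ otherwise.

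The vector $y_{h'}$ is within $\delta$ of a Boolean vector $O$, and $O$ agrees with $\Pi$ on the promise. So some witness $w$, depending only on $h'$, has $P_{x,w}(O)\ge\frac23$. Given $h'$, the coordinates of $y_h$ are independent and their means are within $2\delta$ of $O$. Multilinearity and Lemma~\ref{lem:markov} give $\E[R_{x,w}(h)\mid h']\ge\frac23-2d^2\delta>0.64$. Thus $\E_h\max_wR_{x,w}(h)\ge0.64$. With $K=100m$, Jensen's inequality yields
\[
\sum_w\E_hR_{x,w}(h)^K\ge0.64^K .
\]
Each $R_{x,w}(h)^K$ is a sum of terms that depend on at most $dK$ values of $h$. The inequality therefore also holds for a $dK$-wise independent family $h_s$. Hence some pair $(w,s)$ has $R_{x,w}(h_s)\ge0.64\cdot2^{-m/K}>0.63$.

By Lemma~\ref{lem:closure} we can represent $p(x,(w,s))=R_{x,w}(h_s)$. Apply Theorem~\ref{thm:max} with $r=100$, and compose the result with a soft threshold for $[0.36,0.62]$ with error $1/3$.
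\end{proof}

\begin{theorem}\label{thm:toda}
Under robust queries, $\PP^{\QCMAH}\subseteq\PPP\cap\BPPP$.
\end{theorem}
\begin{proof}
Problems in \cl{PromiseP} are representable. By Lemma~\ref{lem:robust} and induction, so is every $\Pi\in\QCMAH$. Let $\Gamma\in\PP^\Pi$. After replacing the gap $g$ of the machine by $2g-1$, we have a query polynomial $P_x$ on a set $Z$ that, at every completion of $\Pi$, is at least $1$ for $x\in\Gamma_\yes$ and at most $-1$ for $x\in\Gamma_\no$. Also $|P_x|\le2^t$ on $\bits^Z$, for some $t=\poly(|x|)$.

Represent $f$ for $\Pi$ on $Z$. Let $y=\tau\circ f$, where $\tau$ is a soft threshold for $[\frac13,\frac23]$ with error $2^{-t-2}/|Z|$. Then $O\sim y$ agrees with $\Pi$ on the promise except with probability $2^{-t-2}$. By~\eqref{eq:multi}, $P_x(y)\ge\frac12$ on yes-inputs and $P_x(y)\le-\frac12$ on no-inputs. One \PP{} query on the representation of $P_x(y)$ now decides $x$. Building this representation deterministically gives $\Gamma\in\PPP$, and building it at random gives $\Gamma\in\BPPP$.
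\end{proof}

\begin{corollary}\label{cor:qma}
$\QCPH\subseteq\QCMAH\subseteq\cl{QMA}^{\QCMAH}\subseteq\PPP$. Moreover, if $\PP\subseteq\QCMAH$, then the counting hierarchy equals \PPP.
\end{corollary}
\begin{proof}
The proof of $\cl{QMA}\subseteq\PP$~\cite{MW05} relativizes, with a machine that does not depend on the oracle. For the second claim, the hypothesis gives $\cl{PP^{PP}}\subseteq\PPP$, and the higher levels follow by induction.
\end{proof}

\section{Adaptivity is necessary in relativized worlds}

Let $U=(U_n)$ be a family of unitaries. A \emph{counting query} submits a quantum circuit that may use the $U_n$, their inverses and their controlled versions. It returns the acceptance probability to polynomially many bits. For a classical oracle, counting queries and $\cl{\#P}$ queries simulate each other, so one counting query suffices for \cl{PH} by Toda's theorem.

\begin{theorem}\label{thm:adaptive}
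\begin{enumerate}
\item For every $U$, every problem in $\QCMAH^U$ can be solved in deterministic polynomial time with adaptive counting queries.
\item For some $U$, there is a language in $\cl{QC\Sigma}_2^U$ that no deterministic polynomial-time algorithm decides with nonadaptive counting queries, even if they are answered exactly.
\end{enumerate}
\end{theorem}

A \emph{trigonometric polynomial of degree $d$} on $\mathbb R^Z$ is a real-valued combination of the characters $e^{\mathrm i\langle k,\theta\rangle}$ with $k\in\mathbb Z^Z$ and $\|k\|_1\le d$. We use Bernstein's inequality in the form $\sup|\partial_vP|\le d\,\|v\|_\infty\sup|P|$. It holds because $P$ has exponential type $d\|v\|_\infty$ along the direction $v$~\cite{Boa54}.

\begin{lemma}\label{lem:fiber}
Let $F=(F_1,\dots,F_m)$ be trigonometric polynomials of degree $d\ge1$ on $\mathbb R^Z$. There is a point $\theta^*$ with the following property. For any $\alpha\in\mathbb R$ and any $N\ge600m^5d^3$ disjoint sets $B_1,\dots,B_N\subseteq Z$, there are $b$ and $\theta$ such that $F(\theta)=F(\theta^*)$ and every coordinate of $\theta$ in $B_b$ is within $1/4$ of $\alpha$ modulo $2\pi$.
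\end{lemma}
\begin{proof}
Let $r$ be the maximum rank of the Jacobian of $F$. If $r=0$, then $F$ is constant and we are done. Otherwise, reorder so that $F_1,\dots,F_r$ attain rank $r$ somewhere. Define
\[
J(\theta;v_1,\dots,v_r)=\det\bigl(\partial_{v_j}F_i(\theta)\bigr)_{i,j\le r}.
\]
This is linear in each $v_j$ and has degree $\Delta=rd$ in $\theta$. Rescale $F_1$ so that the maximum of $|J|$, over all $\theta$ and all $\|v_j\|_\infty\le1$, equals $1$. Fix $\theta^*,v_1,\dots,v_r$ at which $J=1$.

Let $e_b$ be supported on $B_b$, with $\|e_b\|_\infty\le\pi$ and $\theta^*+e_b\equiv\alpha\pmod{2\pi}$ on $B_b$. Write $J_0(\theta)=J(\theta;v_1,\dots,v_r)$, and let $J_{j,b}$ be the same function with $v_j$ replaced by $e_b$. Let $\partial^\ell$ denote any $\ell$-fold derivative in directions from $v_1,\dots,v_r$. We claim that for all $t_1,\dots,t_N\in[0,1]$,
\begin{equation}\label{eq:blocks}
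\sum_b\bigl(1-J_0(\theta^*+t_be_b)\bigr)\le2\Delta^2,\qquad
\sum_b\bigl|\partial^\ell J_{j,b}(\theta^*+t_be_b)\bigr|\le8\pi\Delta^{\ell+2}.
\end{equation}
For $y\in\bits^N$, put $\theta(y)=\theta^*+\sum_by_bt_be_b$. A character of degree $\Delta$ at $\theta(y)$ depends on at most $\Delta$ bits of $y$. So $J_0(\theta(y))$ has degree at most $\Delta$ in $y$ and is bounded by $1$, and Lemma~\ref{lem:markov} gives the first bound. For the second, consider $\sum_b\pm y_b\,\partial^\ell J_{j,b}(\theta(y))$, with signs chosen to make its linear coefficients nonnegative. It has degree at most $2\Delta$. It is a derivative of $J$ with $v_j$ replaced by $\sum_b\pm y_be_b$, so Bernstein's inequality bounds it by $\pi\Delta^\ell$. Lemma~\ref{lem:markov} applies again.

Let $\eta=1/(4r\Delta)$. Let $Q_b$ be the set of points $\theta^*+te_b+\sum_ja_jv_j$ with $t\in[0,1]$ and $\|a\|_\infty\le\eta$. Expanding in a Taylor series in $a$ and using~\eqref{eq:blocks},
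\[
\sum_b\max_{Q_b}|J_{j,b}|\le8\pi\Delta^2e^{r\eta\Delta}\le33\Delta^2 .
\]
So at most $528r^2\Delta^3$ indices $b$ have $\max_{Q_b}|J_{j,b}|>\eta/4$ for some $j$. By~\eqref{eq:blocks}, at most $8\Delta^2$ indices have $J_0(\theta^*+te_b)<3/4$ for some $t$. Choose $b$ of neither kind. By Bernstein's inequality, $J_0\ge3/4-r\eta\Delta=1/2$ on $Q_b$.

Now follow the path $\theta(t)=\theta^*+te_b+\sum_ja_j(t)v_j$ defined by
\[
a(0)=0,\qquad a_j'(t)=-J_{j,b}(\theta(t))/J_0(\theta(t)).
\]
In $Q_b$ we have $|a_j'|\le\eta/2$, so the solution exists and stays in $Q_b$ for $t\in[0,1]$. By Cramer's rule, $F_1,\dots,F_r$ are constant along it. Their gradients have the maximum rank $r$ there, so they span the gradients of the other $F_i$, which are thus constant as well. Finally, $\|\theta(1)-\theta^*-e_b\|_\infty\le r\eta\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
For item 1, redefine a representation as $g(x)=\lambda\,\E[C(x)]$, where $\lambda>0$ is rational and $C$ is a quantum circuit with $U$ gates and output in $\{-1,0,1\}$. Items 1 and 2 of Lemma~\ref{lem:closure} still hold: sums are obtained by random choices, and products by independent runs. In item 3, each coefficient is a matrix entry of a product of unitaries and projectors. We may keep only its real part, which a Hadamard test represents. Counting queries evaluate represented functions to additive error $2^{-\poly(n)}$. This suffices, as the seed search has slack $2^k$ and the final sign test has margin $1/2$. Section~\ref{sec:toda} uses nothing else about representations.

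For item 2, let $U_n|u,w,c\rangle=e^{\mathrm ic\theta_{u,w}}|u,w,c\rangle$ for $u,w\in\bits^n$ and $c\in\bits$. A Hadamard test on $(u,w)$ accepts with probability $\sin^2(\theta_{u,w}/2)$. We ensure that, modulo $2\pi$, either some row of the matrix $\theta$ is entrywise within $1/4$ of $\pi$, or some column is entrywise within $1/4$ of $0$. The set of $1^n$ for which the first case holds is then in $\cl{QC\Sigma}_2^U$.

For each nonadaptive algorithm in turn, choose a large unused $n$. Set to zero all undetermined angles at the other lengths that the algorithm can reach on input $1^n$. The answers to its queries are then $\poly(n)$ trigonometric polynomials of degree $\poly(n)$ in the angles of $U_n$. Apply Lemma~\ref{lem:fiber} once to the $2^n$ rows with $\alpha=\pi$, and once to the $2^n$ columns with $\alpha=0$. This gives a yes-instance and a no-instance on which all answers equal $F(\theta^*)$. Fix $U_n$ to one on which the algorithm errs. Angles that are never fixed are set to zero.
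\end{proof}

\section{Collapsing the languages but not the promise problems}

For $f:\bits^V\to\bits$, let $L_2(f)=\sum_{|S|=2}|\hat f(S)|$. We use the theorem of Raz and Tal in the following form.

\begin{theorem}[\cite{RT19}; see \cite{Wu20}]\label{thm:rt}
For each $n$ there is a distribution $\mathcal D_n$ on strings of length $2^{n+1}$ with two properties.
\begin{enumerate}
\item A $\poly(n)$-time quantum query algorithm accepts a uniform string with probability $\frac12$, and a sample of $\mathcal D_n$ with probability $\frac12+\Omega(1/n)$.
\item If every restriction $f'$ of $f$ has $L_2(f')\le t$, then the expectations of $f$ under $\mathcal D_n$ and under the uniform distribution differ by $O(t2^{-n/2})$.
\end{enumerate}
\end{theorem}

\subsection{Total functions have small second Fourier level}

Fix $T\ge1$ and a set $V$ of at most $2^T$ variables. A \emph{gate} is a partial Boolean function on $\bits^V$ built as follows. The gates of depth $0$ are the variables and constants. A gate of depth $h+1$ has at most $2^T$ gates of depth at most $h$ as inputs, and is of one of two kinds.
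\begin{itemize}
\item A \emph{QMA gate} is given by a quantum verifier making at most $T$ queries to the inputs. Its value at $x$ is $1$ if, for every way of filling in the undefined inputs, some witness is accepted with probability at least $2/3$. Its value is $0$ if, for every filling, all witnesses are accepted with probability at most $1/3$. Otherwise it is undefined.
\item An \emph{AWPP gate} has total inputs $g=(g_1,g_2,\dots)$. It is given by a polynomial $P$ of degree at most $T$ with $|P|\le2^T$ on Boolean points, such that $P(g(x))\in[0,\frac13]\cup[\frac23,1]$ for all $x$. Its value is the nearest bit.
\end{itemize}
Fixing some variables of a gate leaves a gate of the same depth.

\begin{proposition}\label{prop:level2}
For each constant $h$, every total gate $f$ of depth $h$ has $L_2(f)\le\poly(T)$.
\end{proposition}

Let $x^R$ denote $x$ with the bits in $R$ flipped. For total $f$, put $\nabla_Sf(x)=\sum_{R\subseteq S}(-1)^{|R|}f(x^R)$ and
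\[
I_k(f)=\sum_{|S|=k}\E_x(\nabla_Sf(x))^2=4^k\sum_{R\subseteq V}\binom{|R|}{k}\hat f(R)^2 .
\]
Since $\nabla_Sf$ is integer-valued, $|\hat f(S)|\le\E|\nabla_Sf|\le\E(\nabla_Sf)^2$. Hence $L_2(f)\le I_2(f)$, as observed by Tal~\cite{Tal17}. This step is where totality enters.

In this section $\rho$ denotes a restriction. A \emph{$p$-random restriction} leaves each variable free with probability $p$, and otherwise fixes it to a uniform bit. It satisfies $\E_\rho I_k(f_\rho)=p^kI_k(f)$.

\begin{lemma}\label{lem:tails}
Let $f$ be total, let $D$ be a positive integer, and let $\rho$ be $(1/D)$-random. If there are polynomials $Q_\rho$ of degree less than $D$ with $\E_\rho\|f_\rho-Q_\rho\|_2^2\le2^{-kT-1}$, then $I_k(f)\le(8D^2)^k$.
\end{lemma}
\begin{proof}
As in~\cite{LMN93}, the expected Fourier weight of $f_\rho$ on levels $D$ and above equals $\sum_R\hat f(R)^2\Pr[R\text{ has at least }D\text{ free elements}]$. This probability is at least $\frac12$ when $|R|\ge D^2$. So $\sum_{|R|\ge D^2}\hat f(R)^2\le2^{-kT}$, and $I_k(f)\le4^k(D^{2k}+1)$.
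\end{proof}

The next lemma is a simple relative of the Kindler--Safra theorem~\cite{KS02}.

\begin{lemma}\label{lem:tree}
Every total $f$ agrees with a decision tree of depth $O(k^4)$ on all but a $k4^kI_k(f)$ fraction of inputs.
\end{lemma}
\begin{proof}
Assume $k4^kI_k(f)<1$. Let $g_x$ be the unique multilinear polynomial of degree less than $k$ that agrees with $f$ on the Hamming ball of radius $k-1$ around $x$. Suppose $\nabla_Sf(x)=0$ for all $k$-sets $S\ni i$. Then $g_x$ also agrees with $f$ at those points $x^S$, so $g_x=g_{x^{\{i\}}}$. Hence $\sum_i\Pr_x[g_x\ne g_{x^{\{i\}}}]\le kI_k(f)$.

Walking between independent uniform points $x,x'$ one coordinate at a time gives $\Pr[g_x\ne g_{x'}]\le kI_k(f)$. So a single polynomial $g$ agrees with $f$ on all but a $kI_k(f)<4^{-k}$ fraction of inputs. Then $g^2-g$ has degree less than $2k$ and is nonzero on less than a $4^{-k}$ fraction, so it vanishes on the cube. Thus $g$ is a Boolean function of degree less than $k$, and it has a decision tree of depth $O(k^4)$~\cite{BdW02}.
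\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level2}]
Call a partial function $g$ \emph{$(D,\epsilon)$-simple} if there are decision trees $t_\rho$ of depth less than $D$ such that, for a $(1/D)$-random $\rho$ and a uniform extension $x$ of $\rho$,
\[
\Pr[g(x)\text{ is defined and differs from }t_\rho(x)]\le\epsilon .
\]
Random restrictions compose, and any extra randomness in the trees can be fixed. So we may restrict in several steps, and we may increase $D$. We show by induction on $h$ that, for every $K\ge1$, gates of depth $h$ are $(\poly(T,K),2^{-K})$-simple. The proposition then follows from Lemma~\ref{lem:tails} with $k=2$ and $K=2T+1$.

Depth $0$ is trivial. For the step, take $K'=\poly(T,K)$ as specified below. By induction and a union bound, there is $D=\poly(T,K)$ such that, after a $(1/D)$-random restriction, trees of depth less than $D$ agree with all defined inputs except with probability $2^{-K'}$.

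\emph{QMA gates.} This case refines the restriction argument of~\cite{AIK22}. Let $K'=K+2$. Substituting the trees gives a verifier making at most $q=2TD$ queries to the free variables. Let $\alpha(x)$ be its maximum acceptance probability. Where the trees are correct, $\alpha(x)\ge\frac23$ if the gate is $1$, and $\alpha(x)\le\frac13$ if it is $0$.

For each $x$ with $\alpha(x)\ge\frac23$, fix an optimal witness, and let $W_i(x)$ be the total query weight on variable $i$. Then $\sum_iW_i(x)\le q$. By the hybrid argument~\cite{BBBV97}, changing variables of total weight at most $1/(100q)$ changes the acceptance probability by at most $1/5$. Call $i$ \emph{heavy} if $W_i(x)>1/(100qK')$. At most $100q^2K'$ variables are heavy.

Apply a second restriction with $p=1/(600q^2)$. Call $x$ \emph{good} if its free non-heavy variables have total weight at most $1/(100q)$. Given $x$, this weight has mean at most $1/(600q)$, so a Chernoff bound shows that $x$ is good except with probability $2^{-K'}$. Form a DNF with one term for each good $x$ in the subcube that has $\alpha(x)\ge\frac23$. The term fixes the free heavy variables of $x$. This DNF accepts every such $x$, and it accepts only points with $\alpha\ge\frac23-\frac15>\frac13$.

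A width-$w$ DNF has decision tree depth at least $t$ after a $p$-random restriction with probability at most $(5pw)^t$~\cite{Has86}. So a third restriction with $p=1/(1000q^2K')$ turns our DNF into a tree of depth less than $K'$, except with probability $2^{-K'}$. The total error is at most $3\cdot2^{-K'}\le2^{-K}$.

\emph{AWPP gates.} Let $f$ be the gate, and let $\tau$ be a soft threshold for $[\frac13,\frac23]$ with error $2^{-KT-2}$. The polynomial $\tau\circ P$ has degree $O(KT^2)$, is bounded by $2^{O(KT^2)}$ on Boolean points, and is within $2^{-KT-2}$ of $f$ at the true input values. Take $K'$ to be a large enough multiple of $KT^2$. Substituting the trees gives polynomials $Q_\rho$ of degree $\poly(T,K)$ with $\E_\rho\|f_\rho-Q_\rho\|_2^2\le2^{-KT-1}$. By Lemma~\ref{lem:tails}, $I_K(f)\le(8D_1^2)^K$ for some $D_1=\poly(T,K)$. Now apply a fresh restriction to $f$ with $p=1/(128D_1^2)$. By Lemma~\ref{lem:tree}, trees of depth $O(K^4)$ have average error at most $K4^K16^{-K}\le2^{-K}$.
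\end{proof}

\subsection{Constructing the oracle}

\begin{theorem}\label{thm:oracle}
There is a classical oracle $O$ such that every language in $\QMAH^O\cup\cl{AWPP}^O$ lies in $\cl{P}^O$, and $\cl{PromiseBQP}^O\not\subseteq\cl{PromiseP}^O_{/\poly}$.
\end{theorem}
\begin{proof}
The oracle $O$ has two parts, $A$ and $B$. For each $x\in\bits^n$, part $A$ stores a \emph{block} of $n^4$ strings of length $2^{n+1}$, at addresses of length greater than $n$ and at most $O(n)$. Run the algorithm of Theorem~\ref{thm:rt} once on each string in the block, and compare the fraction of acceptances with a threshold $\frac12+\Theta(1/n)$. Put $x$ in $\Gamma_\yes$ if this test accepts with probability at least $\frac23$, and in $\Gamma_\no$ if it accepts with probability at most $\frac13$. Then $\Gamma\in\cl{PromiseBQP}^O$ for every $O$. By Hoeffding's inequality, a block sampled from $\mathcal D_n^{\otimes n^4}$ is a yes-instance, and a uniform block is a no-instance, each with probability $1-2^{-\Omega(n^2)}$.

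Enumerate as $M_1,M_2,\dots$ all clocked \cl{AWPP} machines and all finite towers of clocked \cl{QMA} verifiers. In a tower, each verifier queries $O$ and the promise problem defined by the verifier below it, with the largest possible promise. On input $x$, the value $M_i^O(x)$ is $0$, $1$ or undefined. Let $t_i(|x|)$ be a polynomial bound on all running times and query lengths involved. Enlarging a promise only removes completions, so every language in $\QMAH^O\cup\cl{AWPP}^O$ is computed by some $M_i^O$ that is defined everywhere. Reserve the address $c(i,x)=1^i0x10^{t_i(|x|)^2}$ in $B$ for the value $M_i^O(x)$.

We build $O$ in stages. At any time, $O$ is fixed up to some length and finitely many indices are \emph{active}. A \emph{continuation} chooses the remaining bits of $A$ arbitrarily, and fills in the rest of $B$ in order of length. It sets $c(i,x)$ to $1$ exactly when $i$ is active and $M_i^O(x)=1$, and sets all other addresses to $0$. Stage $s$ has two steps.

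\emph{Step 1.} Activate $s$. While some active $M_i$ is undefined on some input under some continuation, fix that continuation far enough to preserve this fact, and deactivate $i$. After at most $s$ rounds, all active machines are defined everywhere under all continuations.

\emph{Step 2.} Consider the $s$th deterministic polynomial-time machine with advice, and let $a(n)$ be its advice length. Take $n$ large, and pick $k=a(n)+2$ inputs of length $n$. Let $V$ be the set of bits in their blocks, and consider the continuations in which all other new bits of $A$ are zero.

Each oracle bit is now a total function on $\bits^V$, and those at length at most $n$ are constant. A nonconstant bit of $B$ at length $\ell$ is computed by a bounded number of layers of gates from oracle bits at length at most $\sqrt\ell$. The advice machine reads only lengths up to $\poly(n)$. Hence every bit that it can read is a total gate of constant depth, with $T=\poly(n)$.

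For $z\in\bits^k$, let $C_z$ indicate that some advice string makes the machine answer $z$ on the $k$ inputs. This is again a total gate of constant depth. At each point of $\bits^V$ at most $2^{a(n)}$ of the $C_z$ equal $1$, so some $z$ has $\E C_z\le\frac14$ under the uniform distribution.

Sample the $j$th block from $\mathcal D_n^{\otimes n^4}$ if $z_j=1$, and uniformly otherwise. Proposition~\ref{prop:level2} applies to all restrictions of $C_z$. Replacing one string at a time and using Theorem~\ref{thm:rt}, we get $\Pr[C_z=1]\le\frac14+\poly(n)2^{-n/2}$. With probability $1-o(1)$, the $k$ inputs satisfy the promise of $\Gamma$ and their correct answers are $z$. So for some choice of blocks the correct answers are $z$ and no advice produces them. Fix this continuation far enough to cover the blocks and all queries of the machine.

By Step 2, $\Gamma\notin\cl{PromiseP}^O_{/\poly}$. If $M_i^O$ is defined everywhere relative to the final oracle, then $i$ was never deactivated. So $c(i,x)$ holds $M_i^O(x)$ for all but finitely many $x$, and the language of $M_i^O$ lies in $\cl{P}^O$.
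\end{proof}

\end{document}
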